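\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ov}{Ov}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Corollary \ref{nod}}
\newtheorem*{introC}{Theorems \ref{example} and \ref{suslin}}

\begin{document}
\title{Chaos, Indecomposability and the Cantor Fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what positive entropy forces on an arbitrary continuum. Darji and Kato proved that if $G$ is a finite graph and $f$ is a positive entropy map of a $G$-like continuum $X$, then $\varprojlim(X,f)$ contains an indecomposable continuum. The Cantor fan shows that this fails without a hypothesis on $X$. We prove that the fan is the only obstruction: for every continuum $X$, some subcontinuum of $\varprojlim(X,f)$ is indecomposable or maps monotonically onto the Cantor fan. The same dichotomy holds for each continuum on which some group of homeomorphisms has a weakly mixing set. It implies both the theorem of Darji and Kato and Lipham's recent solution of the Seidler--Kato conjecture. We also disprove the conjecture of Darji and Kato that positive entropy maps of hereditarily decomposable arc-like continua have horseshoes, and we prove it for Suslinian arc-like continua.
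\end{abstract}
\maketitle

\section{Introduction}
A homeomorphism of an arc or of a finite graph has zero entropy. It is an old problem to say how complicated a continuum must be in order to carry a chaotic homeomorphism. For a noninvertible map $f:X\to X$, one asks the same question about $\varprojlim(X,f)$.

One series of answers involves indecomposability. Barge and Martin \cite{bm} found indecomposable continua in the inverse limits of positive entropy interval maps, and Barge and Diamond \cite{bd} did so for graph maps. In 2011 Mouron \cite{m1} showed that an arc-like continuum with a positive entropy homeomorphism has an indecomposable subcontinuum. Darji and Kato \cite{dk} unified these results: if $X$ is $G$-like for a finite graph $G$ and $f$ has positive entropy, then $\varprojlim(X,f)$ contains an indecomposable continuum. Still for $G$-like continua, Kato went on to place a chaotic Cantor set across the composants of such a continuum \cite{k1} and to treat monotone maps \cite{k2}. As Mouron observed, some restriction on $X$ is needed. The cone over the two-sided shift is a positive entropy homeomorphism of the Cantor fan, and the fan has no indecomposable subcontinuum.

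A second series of answers aims at all continua, with a weaker conclusion. In 1990 Seidler \cite{s} proved that homeomorphisms of regular continua have zero entropy, and he conjectured the same for rational continua. Kato asked the question for Suslinian continua. A solution was announced in \cite{m2}, but it relied on a false lemma. Very recently Lipham \cite{l} settled both problems by showing that a nondegenerate continuum with a positive entropy or weakly mixing homeomorphism is not Suslinian.

Our main result contains both the theorem of Darji and Kato and that of Lipham.

\begin{introA}
Let $X$ be any continuum and $f:X\to X$ a surjective map with positive entropy. Then $\varprojlim(X,f)$ contains an indecomposable continuum or a continuum which maps monotonically onto the Cantor fan. If $f$ is a homeomorphism, the same is true of $X$.
\end{introA}

Neither alternative can be dropped, and the second cannot be strengthened to a copy of the fan (Section~6). The dynamical hypothesis can be weakened: it suffices that some group of homeomorphisms have a weakly mixing set (Theorem~\ref{general}). This covers weakly mixing homeomorphisms, and also actions of arbitrary countably infinite groups with positive naive entropy. Continua of both kinds in the conclusion are non-Suslinian, which gives Lipham's theorem. To recover that of Darji and Kato, call $n$ continua a \emph{weak $n$-od} if they have a common point and none lies in the union of the others.

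\begin{introB}
Suppose that, for some $n$, the continuum $X$ contains no weak $n$-od. This is so if $X$ is atriodic, or $G$-like for a finite graph $G$. If $f:X\to X$ is a surjective map with positive entropy, then $\varprojlim(X,f)$ contains an indecomposable continuum.
\end{introB}

We also extend the corollaries of \cite{dk} on monotone maps and on uniformly positive entropy.

Darji and Kato proposed a different strengthening of their theorem \cite[Section~6]{dk}. They conjectured that for maps of hereditarily decomposable arc-like continua, as for interval maps, three conditions are equivalent: positive entropy, a period which is not a power of $2$, and a horseshoe for some iterate. They made a parallel conjecture for $G$-like continua. L\"u, Xiong and Ye \cite{lxy} had proved the equivalence of the first two conditions for a special class of continua. We show that both conjectures are false, and that a countability assumption repairs the first.

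\begin{introC}
There is a surjective map of a hereditarily decomposable arc-like continuum which has positive entropy, has only powers of $2$ as periods, and has no iterate with a horseshoe. On a Suslinian arc-like continuum, every surjective map with positive entropy has an iterate with a horseshoe and a period which is not a power of $2$.
\end{introC}

The arguments of \cite{m1,dk} take place in long chains of open sets, which a general continuum need not supply. We work in the hyperspace, with an object that we call a \emph{thicket}. Section~3 constructs a thicket from a weakly mixing set. Section~4 extracts an indecomposable continuum or a fan from a thicket, with no further use of dynamics. At one point we compare exponentially many itineraries with linearly many families of pairwise intersecting continua. This device appears in Lipham's proof, and related counts occur in \cite{s,m1,dk}. Here it is used to show that certain continua \emph{meet}, and that is what produces the vertex of the fan. Section~5 treats horseshoes.

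\section{Definitions and Notation}
Maps are continuous. A \emph{continuum} is a nonempty compact connected metric space. A nondegenerate continuum is \emph{indecomposable} if no two proper subcontinua cover it. A continuum is \emph{hereditarily decomposable} if it has no indecomposable subcontinuum, \emph{hereditarily unicoherent} if any two subcontinua have connected intersection, and \emph{Suslinian} if every disjoint family of nondegenerate subcontinua is countable. It is \emph{atriodic} if there are no subcontinua $K\subseteq M$ such that $M\setminus K$ has at least three components. It is \emph{$G$-like} if it maps onto $G$ with fibers of arbitrarily small diameter. A surjection is \emph{monotone} if its fibers are connected. The \emph{Cantor fan} is $(C\times[0,1])/(C\times\{0\})$, where $C$ is a Cantor set.

A family of sets is \emph{linked} if any two of its members meet. A \emph{Cantor-od} in $X$ consists of a subcontinuum $K$ and subcontinua $L_t$, depending continuously on a parameter $t$ in a Cantor set, such that each $L_t$ meets $K$ and the sets $L_t\setminus K$ are nonempty and pairwise disjoint.

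We write $2^X$ and $C(X)$ for the spaces of nonempty closed subsets and of subcontinua of $X$, with the Hausdorff metric. An \emph{order arc from $x$} is a compact connected set $\gamma\subseteq C(X)$, possibly degenerate, which is linearly ordered by inclusion and has least element $\{x\}$. Its largest element is denoted by $|\gamma|$. The following facts are classical; see \cite{in,kur,n}.

\begin{fact}\label{cont}
Let $X$ be a continuum.
\begin{enumerate}
\item For each $x\in X$ there is an order arc $\gamma$ from $x$ with $|\gamma|=X$. Initial segments of order arcs are order arcs. The order arcs from points of $X$ form a compact subset of $2^{C(X)}$, on which $\gamma\mapsto|\gamma|$ is continuous.
\item (Kuratowski) If $X$ is hereditarily decomposable and irreducible between distinct points $a$ and $b$, there is a monotone surjection $\psi:X\to[0,1]$ with $\psi(a)=0$ and $\psi(b)=1$.
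\item Nondegenerate subcontinua of arc-like continua are arc-like. Arc-like continua are irreducible between two points, atriodic and hereditarily unicoherent.
\item (Bing \cite{bing}) A nondegenerate hereditarily decomposable continuum which is atriodic and hereditarily unicoherent is arc-like.
\end{enumerate}
\end{fact}

A property is \emph{generic} if it holds on a residual set. A map is \emph{semi-open} if the image of every nonempty open set has nonempty interior.

\begin{fact}\label{cat}
Let $\phi:E\to F$ be a surjective map of compact metric spaces.
\begin{enumerate}
\item (Kuratowski, Fort) The function $y\mapsto\phi^{-1}(y)\in 2^E$ is continuous at generic $y$.
\item If $\phi$ is semi-open, then preimages of residual sets are residual. Moreover, if $D\subseteq E$ is residual, then $D\cap\phi^{-1}(y)$ is dense in $\phi^{-1}(y)$ for generic $y$.
\item (Souslin) If $B\subseteq E$ is Borel and $\phi(B)$ is uncountable, then $\phi$ is injective on some Cantor subset of $B$.
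\end{enumerate}
\end{fact}

For (1) and (3) see \cite{kur}. The second assertion of (2) is a form of the Kuratowski--Ulam theorem going back to Veech, and we recall the proof. By Baire's theorem we may take $D$ open and dense. For $U$ in a countable base of $E$, let $O_U$ be the interior of $\phi(U\cap D)$. Semi-openness gives $\phi(U)\subseteq\overline{O_U}$, so any $y$ outside all the nowhere dense sets $\overline{O_U}\setminus O_U$ will do.

Let $\Gamma$ be a group of homeomorphisms of a compact metric space $X$. Following Blanchard and Huang \cite{bh}, we call a closed set $Z\subseteq X$ with more than one point \emph{weakly mixing} if, whenever $U_1,\dots,U_n,V_1,\dots,V_n$ are open sets meeting $Z$, some $g\in\Gamma$ satisfies $g(U_i\cap Z)\cap V_i\ne\emptyset$ for all $i$. All that we need from entropy theory is the following.

\begin{fact}\label{ent}
Let $X$ be a compact metric space.
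\begin{enumerate}
\item \cite[Proposition 3.9, Theorem 3.18]{kl} If a homeomorphism $h$ of $X$ has positive entropy, there is a Cantor set $Z\subseteq X$ such that for all distinct $y_1,\dots,y_k\in Z$ and all $z_1,\dots,z_k\in Z$,
\[\liminf_{n\to+\infty}\max_i d(h^n(y_i),z_i)=0.\]
In particular, $Z$ is weakly mixing.
\item \cite[Theorems 2.5 and 3.4]{lr} The same holds, with the lower limit taken over the group, for an action of a countably infinite group with positive naive entropy. For amenable groups, naive entropy is the usual topological entropy.
\item (Bowen) If $f:X\to X$ is a surjective map, then $\sigma(x_1,x_2,\dots)=(f(x_1),x_1,\dots)$ is a homeomorphism of $\varprojlim(X,f)$ with the same entropy as $f$.
\end{enumerate}
\end{fact}

We now define thickets. Let $X$ be a continuum, let $S\in 2^X$, and let $\cL$ be a compact set of pairs $(x,L)\in S\times C(X)$ with $x\in L$. We call a set of such pairs linked if its second coordinates form a linked family. The \emph{star} of $x$ is
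\[\St(x)=\bigcup\{L:(x,L)\in\cL\}.\]
We say that $\cL$ is a \emph{thicket over $S$} if
\begin{itemize}
\item[(T1)] no nonempty open subset of $\cL$ is linked,
\item[(T2)] the projection $\cL\to S$ is onto and semi-open, and
\item[(T3)] $\St(x)\cap\St(x')\neq\emptyset$ for all $x,x'\in S$.
\end{itemize}
Each star is then a continuum, and $S$ has more than one point by (T1). The model example is the family of subarcs of legs of the Cantor fan which start at an endpoint. Its stars are the legs.

\section{Thickets}
Throughout this section $X$ is a continuum and $\Gamma$ is a group of homeomorphisms of $X$. A weakly mixing set need not be invariant, so we first replace it with an invariant family of sets. For a closed $\Gamma$-invariant set $Y\subseteq 2^X$, put
\[P_k=\{(S,x_1,\dots,x_k):S\in Y,\ x_1,\dots,x_k\in S\},\qquad P=P_1.\]
These spaces are compact. If $S_n\to S$, then each point of $S$ is a limit of points of $S_n$. Hence the projection $P_k\to Y$ and the $k$ projections $P_k\to P$ are open. We call $Y$ a \emph{mixing family} if some member of $Y$ has more than one point and $\Gamma$ acts topologically transitively on every $P_k$.

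\begin{lem}\label{family}
If $Z$ is weakly mixing, then the closure $Y$ of $\{g(F):g\in\Gamma,\ F\in 2^Z\}$ is a mixing family.
\end{lem}
\begin{proof}
Let $O,O'\subseteq P_k$ be nonempty and open. After moving each by an element of $\Gamma$, we may assume that they contain points $(F,a_1,\dots,a_k)$ and $(F',a'_1,\dots,a'_k)$, respectively, with $F,F'$ finite subsets of $Z$. Allowing repetitions, extend the two lists to enumerations $a_1,\dots,a_n$ of $F$ and $a'_1,\dots,a'_n$ of $F'$. There are $z_i\in Z$ and $g\in\Gamma$ with $z_i$ as close to $a_i$, and $g(z_i)$ as close to $a_i'$, as we wish. Then $(\{z_1,\dots,z_n\},z_1,\dots,z_k)$ lies in $O\cap g^{-1}(O')$.
\end{proof}

Fix a mixing family $Y$, and let $\cK_0$ be the compact space of triples $(S,x,L)$ with $(S,x)\in P$ and $x\in L\in C(X)$. We also write such a triple as $(p,L)$, where $p=(S,x)$. Call $\cT\subseteq\cK_0$ \emph{thin} if there is a residual set $R\subseteq P$ such that
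\begin{equation}\label{thin}
(S,x,L),(S,x',L')\in\cT\ \text{ and }\ (S,x),(S,x')\in R\quad\Longrightarrow\quad L\cap L'\ne\emptyset .
\end{equation}
Let $\cK_{\alpha+1}$ be obtained from $\cK_\alpha$ by deleting all of its relatively open thin subsets, and take intersections at limit ordinals. The sets $\cK_\alpha$ are compact and $\Gamma$-invariant. They are eventually equal to a set $\cK$ with no nonempty relatively open thin subset. The next two lemmas show that enough survives.

\begin{lem}\label{single}
$(S,x,\{x\})\in\cK$ for every $(S,x)\in P$.
\end{lem}
\begin{proof}
Suppose that all these triples belong to $\cK_\alpha$ and that one of them lies in a relatively open thin set $\cT\subseteq\cK_\alpha$, with $R$ as in \eqref{thin}. The points $(S,x,x')\in P_2$ for which $(S,x,\{x\})$ and $(S,x',\{x'\})$ both belong to $\cT$ form a nonempty open set. The condition $x\neq x'$ defines a nonempty open invariant, hence dense, subset of $P_2$. The condition $(S,x),(S,x')\in R$ is generic. A point satisfying all three conditions contradicts \eqref{thin}. The lemma follows by transfinite induction.
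\end{proof}

Let $\cO_\alpha$ be the set of pairs $(p,\gamma)$ such that $p=(S,x)\in P$, $\gamma$ is an order arc from $x$, and $(p,L)\in\cK_\alpha$ for all $L\in\gamma$. This set is compact and $\Gamma$-invariant. Put
\[H_\alpha(p)=\bigcup\{|\gamma|:(p,\gamma)\in\cO_\alpha\}.\]
Then $H_\alpha(p)$ is compact, depends upper semicontinuously on $p$, and contains $x$ by Lemma~\ref{single}.

\begin{lem}\label{key}
$H_\alpha(S,x)\cap H_\alpha(S,x')\neq\emptyset$ for all ordinals $\alpha$ and all $(S,x,x')\in P_2$.
\end{lem}
\begin{proof}
We use induction on $\alpha$. We have $H_0(p)=X$ for every $p$. For fixed $(S,x,x')$, consider the pairs $(\gamma,\gamma')$ with $(S,x,\gamma),(S,x',\gamma')\in\cO_\alpha$ and $|\gamma|\cap|\gamma'|\ne\emptyset$. They form a compact set which decreases with $\alpha$, and at a limit ordinal it is the intersection of the earlier ones. This settles the limit case.

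Assume the statement for $\alpha$, and suppose that $H_{\alpha+1}(S^*,a_0)$ and $H_{\alpha+1}(S^*,a_1)$ are disjoint. Enclose them in open sets $B_0,B_1$ with disjoint closures. For $j=0,1$ choose a closed neighborhood $A_j$ of $(S^*,a_j)$ in $P$ such that $H_{\alpha+1}(p)\subseteq B_j$ for all $p\in A_j$. The compact set
\[\mathcal E=\bigcup_{j=0,1}\{(p,\gamma)\in\cO_\alpha:p\in A_j,\ |\gamma|\not\subseteq B_j\}\]
misses $\cO_{\alpha+1}$. So for each $(p,\gamma)\in\mathcal E$ there is a relatively open thin set $\cT\subseteq\cK_\alpha$ such that $(p,L)\in\cT$ for some $L\in\gamma$. For a fixed $\cT$ this is an open condition on $(p,\gamma)\in\cO_\alpha$. Hence finitely many thin sets $\cT_1,\dots,\cT_r$ serve for all of $\mathcal E$. Let $R$ be a residual set for which all of them satisfy \eqref{thin}.

Choose $m$ with $2^m-1>mr$, and index the $2^m$ points in an element of $P_{2^m}$ by the words $w\in\{0,1\}^m$. For $1\le i\le m$, the set
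\[O_i=\{(S,(x_w)_w)\in P_{2^m}:(S,x_w)\in\operatorname{int}A_{w(i)}\text{ for all }w\}\]
is open and contains $(S^*,(a_{w(i)})_w)$. By transitivity there are $g_1,\dots,g_m\in\Gamma$ such that the open set $\bigcap_i g_i^{-1}(O_i)$ is nonempty. A generic element of it gives points $p_w=(S,x_w)$, with a common $S$, such that
\[g_i(p_w)\in A_{w(i)}\cap R\qquad\text{for all $i$ and $w$.}\]
The open sets $B_w=\bigcap_i g_i^{-1}(B_{w(i)})$ have pairwise disjoint closures, and $x_w\in B_w$. By the induction hypothesis, at most one word satisfies $H_\alpha(p_w)\subseteq B_w$.

For every other word $w$ there is $(p_w,\gamma_w)\in\cO_\alpha$ with $|\gamma_w|\not\subseteq B_w$. Truncate $\gamma_w$ at its least element not contained in $B_w$. That element is a limit of smaller ones, so now $|\gamma_w|\subseteq\overline{B_w}$. For some $i$ we have $g_i(|\gamma_w|)\not\subseteq B_{w(i)}$, and then $g_i(p_w,\gamma_w)\in\mathcal E$. Hence there are $l\le r$ and $L_w\in\gamma_w$ with $g_i(p_w,L_w)\in\cT_l$.

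As $2^m-1>mr$, two distinct words $v,w$ yield the same pair $(i,l)$. By \eqref{thin}, $g_i(L_v)$ meets $g_i(L_w)$. This is impossible, because $L_v\subseteq\overline{B_v}$ and $L_w\subseteq\overline{B_w}$.
\end{proof}

For $\cU\subseteq\cK$ and $S\in Y$, write $\cU_S=\{(x,L):(S,x,L)\in\cU\}$.

\begin{prop}\label{thicket}
For generic $S\in Y$, the set $\cK_S$ is a thicket over $S$.
\end{prop}
\begin{proof}
Take $\alpha$ with $\cK_\alpha=\cK$. The star of $x$ in $\cK_S$ contains $H_\alpha(S,x)$, so Lemma~\ref{key} gives (T3) for every $S$.

For $\cU$ in a countable base of $\cK$, let $Y_\cU$ be the set of $S$ such that $\cU_S$ is nonempty and linked. It is a difference of two $\sigma$-compact sets. If it were nonmeager, it would be residual in a nonempty open set $W\subseteq Y$. The part of $\cU$ lying over $W$ would then be nonempty, open and thin, as witnessed by $R=\{(S,x)\in P:S\notin W\setminus Y_\cU\}$. So every $Y_\cU$ is meager, and (T1) holds for generic $S$.

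The projection $\cK\to P$ is onto by Lemma~\ref{single}. It is also semi-open. Indeed, the image of an open set is $\sigma$-compact, so it is meager if it has empty interior, and a set with meager image is vacuously thin. Let $R_0\subseteq P$ be the residual set of points at which the fibers of $\cK\to P$ vary continuously. By Fact~\ref{cat}(2), the part of $\cK$ over $R_0$ is residual, and for generic $S$ the pairs $(x,L)\in\cK_S$ with $(S,x)\in R_0$ are dense in $\cK_S$. Every neighborhood of such a pair in $\cK_S$ projects onto a neighborhood of $x$ in $S$. This proves (T2).
\end{proof}

\section{General Continuum Case}
In this section we prove the dichotomy and derive its consequences. The first two results are purely topological.

\begin{prop}\label{star}
Let $X$ be a continuum containing no Cantor-od, and let $\cL$ be a thicket over $S\subseteq X$. Then some star of $\cL$ is indecomposable.
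\end{prop}
\begin{proof}
For a subcontinuum $K$ of $X$, consider the set of pairs which overlap it:
\[\Ov(K)=\{(x,L)\in\cL:L\cap K\ne\emptyset,\ L\not\subseteq K\}.\]
We claim that $\Ov(K)$ is nowhere dense in $\cL$. It is the intersection of a closed set and an open set, so otherwise it contains a nonempty open set $\cU$. Disjointness of continua is an open condition. By (T1), every nonempty open subset of $\cL$ therefore contains the closures of two arbitrarily small nonempty open sets such that each continuum from the first closure misses each continuum from the second. Iterating inside $\cU$, we get a Cantor set of pairs whose continua are pairwise disjoint. Together with $K$ they form a Cantor-od. This proves the claim.

\emph{Case 1: $S\subseteq\St(x)$ for all $x\in S$.} Suppose that a continuum $K$ contains a nonempty relatively open set $V\subseteq S$. The set $\{(x,L)\in\cL:x\in V,\ L\not\subseteq K\}$ is open and lies in $\Ov(K)$, so it is empty. Thus $\St(x)\subseteq K$ for all $x\in V$. Taking $V=S$ and $K$ a star, we see that all the stars are one nondegenerate continuum $H$. If $H$ is the union of two subcontinua, one of them contains a nonempty open subset of $S$, and hence contains $H$. So $H$ is indecomposable.

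\emph{Case 2: some star $K_0$ does not contain $S$.} Fix a countable base of $X$. For each basic set $V$ missing $K_0$, let $K_V$ be the component of $X\setminus V$ which contains $K_0$. Call a pair in $\cL$ \emph{good} if it lies neither in $\Ov(K_0)$ nor in any $\Ov(K_V)$. The good pairs are residual by the claim. By (T2) and Fact~\ref{cat}(2), there is $x\in S\setminus K_0$ such that good pairs are dense in the fiber of $\cL$ over $x$. Then the union of the continua $L$ with $(x,L)$ good is dense in $H=\St(x)$. Each of them misses $K_0$, since $x\notin K_0$. On the other hand $H$ meets $K_0$ by (T3). In particular $H$ is nondegenerate.

Suppose that $H=A\cup B$ for proper subcontinua $A$ and $B$, named so that $A$ meets $K_0$. There is a good pair $(x,L)$ such that $L$ meets both $A$ and its complement. Indeed, if $x\in A$, choose $L$ meeting $H\setminus A$; if $x\notin A$, choose $L$ meeting $H\setminus B$. Take $z\in L\setminus A$. As $z\notin K_0$, some basic neighborhood $V$ of $z$ misses the continuum $A\cup K_0$. Then $A\subseteq K_V$ and $z\notin K_V$, so $(x,L)\in\Ov(K_V)$. This contradiction shows that $H$ is indecomposable.
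\end{proof}

\begin{lem}\label{fan}
If a hereditarily decomposable continuum $X$ contains a Cantor-od, then some subcontinuum of $X$ maps monotonically onto the Cantor fan.
\end{lem}
\begin{proof}
Let $K$ and $(L_t)_{t\in C}$ form the Cantor-od. Let $\mathcal R$ be the set of pairs $(t,G)\in C\times 2^{X\times[0,1]}$ such that
\begin{itemize}
\item[(a)] $K\times\{0\}\subseteq G\subseteq(K\cup L_t)\times[0,1]$,
\item[(b)] the projection $G\to X$ is injective, and
\item[(c)] $G\cap(X\times[u,v])$ is a continuum for all rational $0\le u<v\le1$.
\end{itemize}
Condition (a) is closed, (b) is $G_\delta$, and (c) is Borel because intersection with a fixed closed set is a Borel operation on compact sets. So $\mathcal R$ is Borel. By (c) and nested intersections, each level $G\cap(X\times\{u\})$ is a continuum.

Every $t$ occurs in $\mathcal R$. To see this, take $b\in L_t\setminus K$ and a subcontinuum $N\subseteq L_t$ minimal with respect to containing $b$ and meeting $K$. Then $N$ is irreducible between $b$ and each point of $N\cap K$. Fact~\ref{cont}(2) gives a monotone surjection $\psi:N\to[0,1]$ with $\psi(b)=1$. For $a\in N\cap K$ the continuum $\psi^{-1}([\psi(a),1])$ must equal $N$, so $\psi(a)=0$. Extend $\psi$ by zero on $K$, and let $G$ be its graph.

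By Fact~\ref{cat}(3) there is a Cantor set $E\subseteq\mathcal R$ whose elements $e=(t_e,G_e)$ have distinct first coordinates. The set
\[T=\{(e,x,u):e\in E,\ (x,u)\in G_e\}\]
is compact. Its projection $M$ to $X$ is a union of continua containing $K$, so $M$ is a continuum. If two distinct points of $T$ have the same coordinate $x$, then (a) and (b) show that $x\in K$ and that both have $u=0$. Hence $(e,x,u)\mapsto(e,u)$ induces a continuous map of $M$ onto $(E\times[0,1])/(E\times\{0\})$. The fiber over the vertex is a union of continua containing $K$, and every other fiber is a copy of a level of some $G_e$. So the map is monotone.
\end{proof}

\begin{thm}\label{general}
Let $X$ be a continuum, and suppose that some group of homeomorphisms of $X$ has a weakly mixing set. Then either $X$ contains an indecomposable continuum, or $X$ contains both a Cantor-od and a continuum which maps monotonically onto the Cantor fan.
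\end{thm}
\begin{proof}
By Lemma~\ref{family} and Proposition~\ref{thicket}, $X$ has a thicket. If $X$ is hereditarily decomposable, then it contains a Cantor-od by Proposition~\ref{star}, and Lemma~\ref{fan} applies.
\end{proof}

By Fact~\ref{ent}(2), the theorem applies to all actions with positive naive entropy. For a single map it gives our main result.

\begin{thm}\label{main}
Let $X$ be any continuum and $f:X\to X$ a surjective map with positive entropy. Then $\varprojlim(X,f)$ contains an indecomposable continuum or a continuum which maps monotonically onto the Cantor fan. If $f$ is a homeomorphism, the same is true of $X$.
\end{thm}
\begin{proof}
By Fact~\ref{ent}(1) and (3), Theorem~\ref{general} applies to $\varprojlim(X,f)$. If $f$ is a homeomorphism, this space is homeomorphic to $X$.
\end{proof}

\begin{cor}\label{nod}
Suppose that, for some $n$, the continuum $X$ contains no weak $n$-od. This is so if $X$ is atriodic, or $G$-like for a finite graph $G$. If $f:X\to X$ is a surjective map with positive entropy, then $\varprojlim(X,f)$ contains an indecomposable continuum.
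\end{cor}
\begin{proof}
Under a monotone map onto the Cantor fan, the preimages of $n$ legs form a weak $n$-od. A map with sufficiently small fibers carries a given weak $n$-od to a weak $n$-od. Applied to the projections of $\varprojlim(X,f)$ onto $X$, this excludes the second alternative of Theorem~\ref{main}.

Atriodic continua contain no weak $3$-od, by Sorgenfrey's theorem \cite{so}. For $G$-like continua it suffices to show that a graph with $m$ edges, each an arc, contains no weak $(4m+1)$-od. Given one, choose in each member $M_i$ a point $b_i$ outside the other members. Five of these, say $b_1<\dots<b_5$, lie on one edge. Then $M_2\subseteq(b_1,b_3)$ and $M_4\subseteq(b_3,b_5)$ are disjoint, a contradiction.
\end{proof}

The next corollary applies to all tree-like continua.

\begin{cor}\label{monotone}
If a hereditarily unicoherent continuum $X$ admits a monotone surjection $f:X\to X$ with positive entropy, then $X$ contains an indecomposable continuum or a continuum which maps monotonically onto the Cantor fan.
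\end{cor}
\begin{proof}
Assume that $X$ is hereditarily decomposable. By \cite[Lemma 4.4 and its proof]{dk}, $\varprojlim(X,f)$ is hereditarily decomposable and hereditarily unicoherent, and its projections $\pi_n$ are monotone. By Theorem~\ref{general} it contains a Cantor-od $K$, $(L_t)$. For a given $t$ there is $n$ with $\pi_n(L_t)\not\subseteq\pi_n(K)$. After passing to a clopen set of parameters, one $n$ works for all $t$.

Suppose that $s\neq t$ and that a point $y\notin\pi_n(K)$ lies in $\pi_n(L_s)\cap\pi_n(L_t)$. Then the continua $\pi_n^{-1}(y)$ and $K\cup L_s\cup L_t$ have disconnected intersection, which is impossible. So the images under $\pi_n$ form a Cantor-od in $X$, and Lemma~\ref{fan} applies.
\end{proof}

Uniformly positive entropy implies weak mixing \cite{b}, so the following extends the last corollary of \cite{dk}. See also \cite{mmm} for mixing homeomorphisms of $G$-like continua.

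\begin{cor}
Let $X$ be a nondegenerate continuum which, for some $n$, contains no weak $n$-od. If $X$ admits a weakly mixing homeomorphism $h$, then $X$ is indecomposable.
\end{cor}
\begin{proof}
All Cartesian powers of $h$ are transitive by Furstenberg's theorem, so $Y=\{X\}$ is a mixing family. Proposition~\ref{thicket} gives an $h$-invariant thicket over $X$. The set $\{(x,x'):x'\in\St(x)\}$ is closed and invariant, so it is nowhere dense or equal to $X^2$. In the first case there are $x_0,\dots,x_n$ with $x_i\notin\St(x_j)$ for $i\ne j$, and the continua $\St(x_0)\cup\St(x_i)$, $1\le i\le n$, form a weak $n$-od. Hence every star is $X$. A Cantor-od would also give a weak $n$-od, so Proposition~\ref{star} completes the proof.
\end{proof}

\section{Horseshoes in the Arc-like Case}
As in \cite{dk}, a \emph{horseshoe} for a map $F$ is a pair of disjoint continua $A,B$ with $A\cup B\subseteq F(A)\cap F(B)$. We begin with the counterexample. The idea of placing the entropy in the fibers over an adding machine comes from Kolyada's triangular maps of the square \cite{ko}. Our task is to do this within an arc-like continuum.

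\begin{thm}\label{example}
There are a hereditarily decomposable arc-like continuum $X$ and a surjective map $f:X\to X$ with positive entropy such that all periods of $f$ are powers of $2$ and no iterate of $f$ has a horseshoe.
\end{thm}
\begin{proof}
Let $g$ be the Feigenbaum map in the logistic family, with critical point $c$. Put $c_i=g^i(c)$ and restrict $g$ to $I=[c_2,c_1]$. We use the following standard properties \cite{ms}. The map $g:I\to I$ is onto and constant on no interval, its entropy is zero, and its periods are powers of $2$. If $r$ is a power of $2$, the $r$ closed intervals with endpoints $c_{j+1},c_{j+1+r}$, $0\le j<r$, are disjoint and cyclically permuted by $g$. Each but the last is mapped homeomorphically onto the next. The $j$th interval for $2r$ lies in the $(j\bmod r)$th interval for $r$, and the lengths tend uniformly to zero as $r\to\infty$.

\emph{A subset of the adding machine.} Let $r_0=1$ and $r_n=4^nr_{n-1}$, and denote the above intervals for $r=r_n$ by $J^n_j$. Define
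\[E_0=\{0\},\qquad E_n=\{j+dr_{n-1}:j\in E_{n-1},\ 2\le d\le 4^n-2\},\]
and put $\Lambda_n=\bigcup_{j\in E_n}J^n_j$ and $\Lambda=\bigcap_n\Lambda_n$. The endpoints of $J^{n-1}_j$ lie in the subintervals given by the omitted digits $d=0,1$, so they are not in $\Lambda_n$. The set $\Lambda$ is closed, nowhere dense, and free of periodic points. Also,
\begin{equation}\label{digits}
\max E_n<r_n-r_{n-1},\qquad \frac{|E_n|}{r_n}\ge\theta:=\prod_{i\ge1}(1-3\cdot4^{-i})>0.
\end{equation}

\emph{An oscillating function.} Let $\tau:[0,1]\to[0,1]$ be the map which fixes $0$ and sends each third of $[0,1]$ linearly onto $[0,1]$. For $n\ge0$ let $M_n\subseteq J^n_0$ be the union of the intervals $J^{n+1}_{dr_n}$ with $2\le d\le 4^{n+1}-2$. Choose a map $\beta_n:J_0^n\to[0,1]$ which vanishes on $M_n$ and at both endpoints, and which attains the value $1$ in each of the two outermost components of $J^n_0\setminus M_n$. For $j\in E_n$, the homeomorphism $g^j:J^n_0\to J^n_j$ takes $M_n$ onto $J^n_j\cap\Lambda_{n+1}$. Put
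\[\varphi_n(g^j(u))=\tau^j(\beta_n(u))\qquad(u\in J_0^n,\ j\in E_n),\]
and put $\varphi_n=0$ off $\Lambda_n$. Then $\varphi_n$ is continuous on $I$ and vanishes off $\Lambda_n\setminus\Lambda_{n+1}$. So $\varphi=\sum_n\varphi_n$ has values in $[0,1]$ and is continuous at each point outside $\Lambda$. It has two further properties.
\begin{itemize}
\item[(A)] Every one-sided neighborhood of a point of $\Lambda$ contains an interval which misses $\Lambda$ and which $\varphi$ maps onto $[0,1]$.
\item[(B)] If $t,g^k(t)\in\Lambda$, then $\varphi\circ g^k=\tau^k\circ\varphi$ near $t$.
\end{itemize}
For (A), use the outermost components of $J^n_j\setminus\Lambda_{n+1}$, where $J_j^n$ contains the point and $n$ is large. For (B), suppose first that $j,j+k\in E_n$, with $k\ge0$. Adding $k$ to an integer congruent to $j$ modulo $r_n$ leaves its digits beyond the $n$th unchanged. So for $m\ge n$ the homeomorphism $g^k:J_j^n\to J^n_{j+k}$ matches the components $J^m_i$ of $\Lambda_m\cap J_j^n$ with the components $J^m_{i+k}$ of $\Lambda_m\cap J^n_{j+k}$. From the definition of the $\varphi_m$ we get
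\begin{equation}\label{shift}
g^k(\Lambda\cap J_j^n)\subseteq\Lambda,\qquad \varphi\circ g^k=\tau^k\circ\varphi\ \text{ on }J^n_j.
\end{equation}
Now let $t,g^k(t)\in\Lambda$. Take $n$ with $r_{n-1}\ge k$ and $j\in E_n$ with $t\in J^n_j$. By \eqref{digits} we have $j+k<r_n$, so $g^k(t)\in J^n_{j+k}$ and hence $j+k\in E_n$. As $t$ is interior to $J^n_j$, (B) follows from \eqref{shift}.

\emph{The continuum.} The set $D$ of points whose forward orbits miss $\Lambda$ is a dense $G_\delta$ in $I$. It contains all periodic points, and $g(D)$ is a dense subset of $D$. The function
\[e(t)=(t,\varphi(t),\varphi(g(t)),\varphi(g^2(t)),\dots)\]
is continuous on $D$. Let $X=\overline{e(D)}$ and
\[f(t,y_0,y_1,\dots)=(g(t),y_1,y_2,\dots).\]
Since $f\circ e=e\circ g$, we have $f(X)=X$. Let $\rho:X\to I$ be the first projection, and let $X_t=\rho^{-1}(t)$.

If $g^i(t)\notin\Lambda$, then $y_i=\varphi(g^i(t))$ on $X_t$. In particular $X_t=\{e(t)\}$ for $t\in D$. Let $t\notin D$, and let $k$ be least with $g^k(t)\in\Lambda$. By (B),
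\begin{equation}\label{fiber}
y_i=\tau^{i-k}(y_k)\ \text{ on $X_t$ whenever }g^i(t)\in\Lambda.
\end{equation}
So the coordinate $y_k$ is injective on $X_t$. If $J\subseteq I$ is a nondegenerate interval containing $t$, then $g^k(J)$ contains a one-sided neighborhood of $g^k(t)$. By (A) and the density of $D$, the set $\varphi(g^k(D\cap J))$ is dense in $[0,1]$. The same is true for arbitrarily short subintervals of $J$ containing $t$. Therefore $y_k$ maps $X_t\cap\overline{e(D\cap J)}$ onto $[0,1]$. It follows that $X_t$ is an arc contained in $\overline{e(D\cap J)}$.

Thus $\rho$ is monotone and $X$ is a continuum. If a subcontinuum $M$ projects onto a nondegenerate interval $J$, then it contains $e(D\cap J)$, and so $M=\rho^{-1}(J)$. Every other subcontinuum is a point or an arc in one fiber. From this list, $X$ is hereditarily decomposable and hereditarily unicoherent, and it contains no weak $3$-od. By Fact~\ref{cont}(4), $X$ is arc-like.

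\emph{The dynamics.} A periodic point of $f$ lies over a periodic point $t$ of $g$. As $X_t$ is a single point, the two periods agree. Suppose that $A,B$ is a horseshoe for $f^n$. If one of the two lies in a fiber $X_t$, then $g^n(t)=t$ and $A\cup B$ lies in the singleton $X_t$, which is absurd. Otherwise $A$ and $B$ are full preimages of intervals. These intervals form a horseshoe for $g^n$, although $g$ has zero entropy.

Finally, fix $n$, let $j=\min E_n$, and take $t\in\Lambda\cap J_j^n$. By \eqref{shift} and \eqref{fiber}, we have $y_0\circ f^i=\tau^i\circ y_0$ on $X_t$ for all $i\in E_n-j$, and $y_0(X_t)=[0,1]$. The map $\tau$ realizes every itinerary through $[0,1/3]$ and $[2/3,1]$. So $X_t$ contains $2^{|E_n|}$ points, any two of which have $y_0$-coordinates at least $1/3$ apart at some time less than $r_n$. By \eqref{digits}, the entropy of $f$ is at least $\theta\log2$.
\end{proof}

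This continuum has uncountably many nondegenerate fibers. The mixing families of Section~3 show that something of the kind is unavoidable.

\begin{thm}\label{suslin}
Let $X$ be a Suslinian arc-like continuum and $f:X\to X$ a surjective map with positive entropy. Then some iterate of $f$ has a horseshoe, and $f$ has a period which is not a power of $2$.
\end{thm}
\begin{proof}
Being Suslinian, $X$ is hereditarily decomposable. By hereditary unicoherence, each nonempty $T\subseteq X$ lies in a least subcontinuum $[T]$. If $T$ is finite, then $[T]=[a,b]$ for some $a,b\in T$. Indeed, choose $a,b$ whose images are the extreme points of the image of $T$ under a sequence of maps $X\to[0,1]$ with fiber diameters tending to zero.

The nondegenerate subcontinua of a Suslinian continuum form a countable union of linked families \cite[Lemma 4]{l}. In a hereditarily unicoherent continuum, a linked family of subcontinua has a common point. For three members $A,B,B'$ this follows from the connectedness of $A\cap(B\cup B')$, and the general case follows by induction and compactness. So some countable set $D\subseteq X$ meets every nondegenerate subcontinuum.

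Let $\pi:\varprojlim(X,f)\to X$ be the first projection, so that $\pi\sigma=f\pi$. Let $Y$ be the mixing family for $\sigma$ given by Fact~\ref{ent}(1) and Lemma~\ref{family}. The times in Fact~\ref{ent}(1) can be taken arbitrarily large. Hence the proof of that lemma gives, for nonempty open $O,O'\subseteq P_k$, some $n\geq1$ with $O\cap\sigma^{-n}(O')\ne\emptyset$. The set $\{(S,x,x')\in P_2:\pi(x)=\pi(x')\}$ is closed and forward invariant. It is proper, since $\pi\sigma^{-n}$ separates two given distinct points for large $n$. So it is nowhere dense. By Fact~\ref{cat}(2), for generic $S\in Y$ the map $\pi$ is constant on no nonempty open subset of $S$.

Fix such an $S$, and call a subcontinuum of $X$ \emph{big} if it contains $\pi(V)$ for some nonempty open $V\subseteq S$. Big continua are nondegenerate, and each contains two disjoint big continua. To see this, use Fact~\ref{cont} to get a monotone surjection $\psi:[\pi(V)]\to[0,1]$. By minimality, $\psi\pi$ takes values below $1/3$ and above $2/3$ on $V$. So $\psi^{-1}([0,1/3])$ and $\psi^{-1}([2/3,1])$ are big.

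Choose disjoint big continua $K_1,\dots,K_6$ and points $d_i\in K_i\cap D$, numbered so that $[d_1,d_2]$ contains all six points. Put $J=[d_3,\dots,d_6]$. If a continuum $L$ meets $K_1$ and $K_2$, then $K_1\cup L\cup K_2$ contains every $d_i$, and so $L\supseteq J$. Since $X$ is atriodic, $J$ contains at least two of $K_3,\dots,K_6$. Hence there are members $U_1,\dots,U_4$ of a fixed countable base of $\varprojlim(X,f)$ such that
\begin{itemize}
\item[(i)] each $U_i$ meets $S$,
\item[(ii)] every continuum meeting $\pi(S\cap U_1)$ and $\pi(S\cap U_2)$ contains $J$, and
\item[(iii)] there are disjoint continua $A,B\subseteq J$ with $\pi(S\cap U_3)\subseteq A$ and $\pi(S\cap U_4)\subseteq B$.
\end{itemize}

There are countably many possibilities for $(J,U_1,\dots,U_4)$. For each, the set $Y'$ of all $S\in Y$ satisfying (i)--(iii) is Borel, since the three conditions are open, $G_\delta$ and $F_\sigma$, respectively. So one such $Y'$ is residual in a nonempty open set $W\subseteq Y$. Consider the nonempty open sets
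\[O=P_4\cap(W\times U_3\times U_3\times U_4\times U_4),\quad O'=P_4\cap(W\times U_1\times U_2\times U_1\times U_2).\]
Take $n\ge1$ with $O\cap\sigma^{-n}(O')\neq\emptyset$. A generic point $(S,x_1,\dots,x_4)$ of this intersection has $S,\sigma^n(S)\in Y'$. Let $A,B$ be given by (iii) for $S$. By (ii) for $\sigma^n(S)$, both $f^n(A)$ and $f^n(B)$ contain $J\supseteq A\cup B$. So $A,B$ is a horseshoe for $F=f^n$.

The last assertion is a standard consequence of two facts \cite[Chapter XII]{n}. Let $p$ be a map of a continuum onto an arc-like continuum. Then each subcontinuum of the range is the image of a subcontinuum, and $p$ has a coincidence point with every map between the same spaces. The first fact gives a continuum $A'\subseteq A$ with $F(A')\subseteq B$, $F^2(A')\subseteq B$ and $F^3(A')=A$. The second gives $x\in A'$ with $F^3(x)=x$. The period of $x$ under $f$ is divisible by $3$.
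\end{proof}

The remaining implications between the three conditions were already known (see \cite[Section 6]{dk}). So the arc-like conjecture holds in full for Suslinian continua.

\section{Final Remarks and Problems}
Both alternatives of Theorem~\ref{main} are needed. The Cantor fan is hereditarily decomposable. The Knaster continuum is arc-like, so none of its subcontinua maps monotonically onto the fan. Each carries a homeomorphism of positive entropy.

One cannot ask for a copy of the fan. Let $J$ be Janiszewski's hereditarily decomposable continuum without arcs, let $a\in J$, and put $X=(C\times J)/(C\times\{a\})$ with $C=\{0,1\}^{\mathbb Z}$. The shift on $C$ induces a positive entropy homeomorphism of $X$. A subcontinuum which is not contained in one leg is decomposed by a suitable clopen partition of $C$. So $X$ is hereditarily decomposable, and it contains no arc. Nor can the weakly mixing set in Theorem~\ref{general} be replaced by Li--Yorke chaos, in view of the hereditarily decomposable arc-like example of Boro\'nski and Oprocha \cite{bo}.

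We leave two questions open. Does Corollary~\ref{monotone} hold without hereditary unicoherence? By \cite{k2} it does for $G$-like continua, but our proof of Lemma~\ref{key} uses invertibility. And does Theorem~\ref{suslin}, with the notion of horseshoe appropriate to graphs, hold for all Suslinian $G$-like continua?

\end{document}
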